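\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\MM}{\overline{\mathrm M}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\Cell}{C_{\mathrm{ell}}}
\newcommand{\NEb}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\title[On the ample models of adjoint divisors]{On the ample models of adjoint divisors on the moduli space of stable pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

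\begin{document}

\begin{abstract}
Codogni, Tasin and Viviani used F-curves to decide which adjoint divisors on $\MM_{g,n}$ are ample, and which ones define the contractions onto the moduli spaces of pseudostable and of $T$-semistable curves. We give a short direct proof of their theorem. It does not invoke the theorems of Gibney--Keel--Morrison, Keel--McKernan and Alper--Fedorchuk--Smyth on which the original proof rests. The main geometric point is that a surface meeting the interior of $\MM_{0,N}$ maps onto $\MM_{0,5}$, which has Picard number five.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\MM_{g,n}$ is stratified according to the dual graph of a stable curve, and the closures of its one-dimensional strata are called F-curves. There are finitely many of them and their intersection numbers are explicit, so they offer a convenient test for positivity. A divisor is called F-nef, or F-ample, if its degree on every F-curve is non-negative, or positive.

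\begin{question}\label{Q:1}
Let $\pi\colon\MM_{g,n}\to Y$ be a contraction. For which divisors on $Y$ can ampleness be tested on the images of the F-curves?
\end{question}

For the identity map, the F-conjecture \cite[Conj.~0.2]{GKM} predicted that the test always works. According to a recent preprint of Alexeev \cite{Ale}, this fails on $\MM_{0,n}$ for large $n$, so some restriction on the divisor is needed.

Codogni, Tasin and Viviani \cite{CTV2} proved that the test works for adjoint divisors, both on $\MM_{g,n}$ and on the modular contractions which they had constructed in \cite{CTV1}. Their proof combines three substantial results: the reduction of nefness to the locus of flag curves \cite[Cor.~4.3]{GKM}, the description of the log-negative extremal rays of $\MM_{0,N}$ \cite[Thm.~1.2]{KMc}, and the positivity theorems of \cite{AFS} at the values $9/11$ and $7/10$ of the Hassett--Keel program.

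Here we prove the same theorem without quoting any of the three. The third turns out to be unnecessary. What is needed of the second follows from a count of Picard numbers, and what is needed of the first follows from one identity between divisor classes.

\subsection{Description of the results}

We work over an algebraically closed field of characteristic zero. Let $T^*_{g,n}$ be the set of pairs $(i,I)$ with $0\le i\le g$ and $I\subseteq[n]=\{1,\dots,n\}$, other than $(0,\emptyset)$ and $(g,[n])$, modulo $(i,I)\sim(g-i,I^c)$. Write $[i,I]$ for the class of $(i,I)$, and put $T_{g,n}=T^*_{g,n}\cup\{\irr\}$. This set indexes the boundary classes $\delta_{\irr}$, $\delta_{i,I}$, together with $\delta_{0,\{j\}}:=-\psi_j$. With $K=13\lambda-2\delta+\psi$ the canonical class of the moduli stack, an \emph{adjoint divisor} is a $\bbQ$-divisor
\begin{equation}\label{E:adj}
L=K+\psi+a\lambda+\sum_{x\in T_{g,n}}\alpha_x\delta_x
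=(13+a)\lambda-\sum_{x\in T_{g,n}}(2-\alpha_x)\delta_x,
\qquad a\ge0,\quad 0\le\alpha_x\le1 .
\end{equation}
For $T\subseteq T_{g,n}$, the moduli spaces of pseudostable and of $T$-semistable curves fit into
\[
\Upsilon_T\colon\MM_{g,n}\xrightarrow{\ \Upsilon\ }\MM_{g,n}^{\ps}\xrightarrow{\ f_T\ }\MM_{g,n}^T .
\]
Here $\Upsilon$ contracts the ray of the elliptic tail curve $\Cell$, and $f_T$ contracts a face $F_T$ spanned by elliptic bridge curves (see Fact~\ref{F:contr}). For a $\bbQ$-divisor $D$ on a variety $X$, write $R(X,D)=\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$.

\begin{theorem}[{\cite[Thm.~1.1]{CTV2}}]\label{T:main}
Let $L$ be as in \eqref{E:adj}.
\begin{enumerate}
\item Ampleness and F-ampleness of $L$ are equivalent. When they hold, $\Proj R(\MM_{g,n},L)=\MM_{g,n}$.
\item For $(g,n)\ne(1,1),(2,0)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $L$ is semiample and defines the contraction $\Upsilon$;
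\item $L$ has degree zero on $\Cell$ and positive degree on all other F-curves.
\end{enumerate}
When they hold, $\Proj R(\MM_{g,n},L)=\MM_{g,n}^{\ps}$.
\item For $(g,n)\ne(1,1),(2,0),(1,2)$, $T\subseteq T_{g,n}$ and $\alpha_{\irr}\le\frac{10-a}{12}$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Upsilon_*L$ is semiample and defines the contraction $f_T$;
\item $\Upsilon^*\Upsilon_*L$ has degree zero on the F-curves $F$ with $\Upsilon_*[F]\in F_T$, and positive degree on all other F-curves.
\end{enumerate}
When they hold and moreover $\alpha_{\irr}\le\frac{9-a+\alpha_{1,\emptyset}}{12}$, the morphism $\Upsilon_T$ is the ample model of $L$, and
\[
\Proj R(\MM_{g,n},L)=\Proj R(\MM_{g,n}^{\ps},\Upsilon_*L)=\MM_{g,n}^T .
\]
\end{enumerate}
\end{theorem}

F-curves are taken up to numerical equivalence. For $g=0$ all the contractions are the identity, and conditions involving $\Cell$ or $[1,\emptyset]$ are to be omitted.

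The three parts are instances of a single answer to Question~\ref{Q:1}, namely Theorem~\ref{T:crit}, which uses nothing about the target $Y$ except its projectivity. We prove it by looking at one moving component of a family of curves at a time. If the component is rational and lies on no cycle of the dual graph, then the divisor restricts to an ample one (Lemma~\ref{L:tree}). For any other component, F-nefness already gives non-negativity (Lemma~\ref{L:other}). Both statements persist when we subtract a small ample divisor pulled back from $Y$, and the theorem follows.

Besides standard formulae for divisor classes and textbook facts such as the cone theorem, we use Moriwaki's slope inequality \cite{Mor}. As in \cite{CTV2}, the existence of the contractions $\Upsilon$ and $f_T$ is taken from \cite{CTV1}. That construction builds on \cite{AFS}, and it is needed in order to state Theorem~\ref{T:main}; it plays no role in Theorem~\ref{T:crit}.

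Several ideas below come from earlier work. The induction in genus zero, the production of an extremal rational curve and the count of its deformations are due to Keel and McKernan \cite[\S\S2--3]{KMc}. They go on to contract the ray and to study its exceptional locus by means of the normal bundles of the boundary divisors; see also the rigidity statement in \cite[Thm.~2.2]{CT}. We replace that analysis by a projection to $\MM_{0,5}$ (Lemma~\ref{L:rigid}), an argument which to our knowledge is new. Lemma~\ref{L:other} condenses the method of \cite[\S\S3--4]{GKM}, including the use of a slope inequality, and we claim no novelty for its content. The final perturbation is modelled on \cite[Sec.~4]{CTV2}, where the divisors subtracted are those of \cite{AFS}.

\section{Preliminaries: divisors, F-curves and the modular contractions}

This section collects the known results that we use. By \cite[Thm.~2.2]{AC}, every $\bbQ$-divisor class on $\MM_{g,n}$ can be written as
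\begin{equation}\label{E:D}
D=c\lambda-\sum_{x\in T_{g,n}}b_x\delta_x .
\end{equation}
For $g\le2$ the expression is not unique, and any choice will do.

\begin{fact}[{\cite[Thms.~2.1, 2.2]{GKM}}]\label{F:F}
The F-curves, and the degrees of $D$ on them up to positive factors, are the following. All pairs are different from $(0,\emptyset)$, and the sets in each line are disjoint.
\begin{enumerate}
\item[(F1)] $\Cell$, for $g\ge1$: \quad $c-12b_{\irr}+b_{1,\emptyset}$.
\item[(F2)] $F(\irr)$, for $g\ge3$: \quad $b_{\irr}$.
\item[(F3)] $F([i,I])$, for $i\le g-2$: \quad $b_{i,I}$.
\item[(F4)] $F_s([i,I])$, for $1\le i\le g-1$: \quad $2b_{\irr}-b_{i,I}$.
\item[(F5)] $F([i,I],[j,J])$, for $i+j\le g-1$: \quad $b_{i,I}+b_{j,J}-b_{i+j,I\cup J}$.
\item[(F6)] One curve for each four pairs $(i_r,I_r)$ with $\sum i_r=g$ and $\bigcup I_r=[n]$:
\[
\sum_{r=1}^4 b_{i_r,I_r}-\sum_{r=2}^4 b_{i_1+i_r,\,I_1\cup I_r}.
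\]
\end{enumerate}
\end{fact}

Let $\Gamma$ be the dual graph of a curve in $\MM_{g,n}$. A vertex $v$ has a genus $g_v$ and a set $S_v$ of half-edges, legs included, and we put $\MM_v=\MM_{g_v,S_v}$. An edge has \emph{type} $\irr$ if it lies on a cycle (possibly a loop), and type $[i,I]$ if it cuts off a subcurve of genus $i$ with markings $I$. The $j$-th leg has type $[0,\{j\}]$. For $s\in S_v$ we write $b(s)=b_x$, where $x$ is the type of $s$. A boundary divisor $\Delta$ of $\MM_v$, with class $\delta_\Delta$ on the stack, corresponds to a degeneration of $\Gamma$ having one new edge. We write $b(\Delta)=b_x$, where $x$ is the type of that edge.

\begin{fact}[{\cite[Chap.~XVII, Lemma~4.38]{ACG}}]\label{F:glue}
Let $\xi\colon\prod_v\MM_v\to\MM_{g,n}$ be the gluing morphism, which is finite onto the closure of the stratum of $\Gamma$. Then $\xi^*D=\sum_v\mathrm{pr}_v^*D_v$, where
\begin{equation}\label{E:Dv}
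D_v=c\lambda+\sum_{s\in S_v}b(s)\psi_s-\sum_\Delta b(\Delta)\delta_\Delta .
\end{equation}
\end{fact}

We call $v$ a \emph{tree vertex} if $g_v=0$ and no cycle of $\Gamma$ passes through $v$.

\begin{remark}\label{R:tree}
Each half-edge at a tree vertex cuts off a pair $(i,I)\neq(0,\emptyset)$. If there are four half-edges, then $\deg D_v$ is the number (F6). Splitting a tree vertex produces two tree vertices, and the new edge has $i+|I|\ge2$ on both sides, so its type is not $[1,\emptyset]$. In particular, $[1,\emptyset]$ is not the index of any of the three negative terms in (F6).
\end{remark}

On $\MM_{h,S}$, let $\delta_P$ be the boundary class of curves with a rational tail carrying exactly the points of $P\subseteq S$. It is understood that $|P|\ge2$, and also that $|S\setminus P|\geq2$ if $h=0$.

\begin{fact}\label{F:classes}
The following hold on $\MM_{h,S}$.
\begin{enumerate}[(i)]
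\item If $h=0$, then $\lambda=\delta_{\irr}=0$, $K=\psi-2\delta$, and for distinct $p,q,s\in S$
\begin{equation}\label{E:psi}
\psi_s=\sum_{s\in P,\ p,q\notin P}\delta_P,\qquad
\psi_p+\psi_q=\sum_{p\in P,\ q\notin P}\delta_P .
\end{equation}
\item If $h\ge1$, then $\lambda$ and $\omega_s:=\psi_s-\sum_{P\ni s}\delta_P$ are nef. If $h=1$, then $\omega_s=\lambda$ and $\delta_{\irr}=12\lambda$.
\item If $h\ge2$, let $\delta_+$ be the sum of the distinct classes $\delta_{i,I}$ with $0<i<h$. Then $10\lambda-\delta_{\irr}-2\delta_+$ has non-negative degree on every integral curve meeting the interior.
\end{enumerate}
\end{fact}

For (i) and (ii) see \cite{AC} and \cite[Chap.~XIV, \S5]{ACG}; the class $\omega_s$ is the pull-back of $\psi_s$ from $\MM_{h,\{s\}}$. For (iii), forget the marked points and apply Moriwaki's inequality \cite[Thm.~D]{Mor}. It says that
\[
(8h+4)\deg\lambda\ \ge\ h\deg\delta_{\irr}+\sum_{1\le i\le h/2}4i(h-i)\deg\delta_i
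\]
for every generically smooth family of stable curves of genus $h$ over a complete curve. Now divide by $h$, and note that $8+4/h\le10$ and $4i(h-i)/h\ge2$.

\begin{fact}[{\cite[Props.~3.1, 3.5, Thm.~4.1, Cor.~4.4]{CTV1}}]\label{F:contr}
Let $g\ge1$ and $(g,n)\ne(1,1),(2,0)$.
\begin{enumerate}[(i)]
\item The variety $\MM_{g,n}^{\ps}$ is normal, projective and $\bbQ$-factorial. The morphism $\Upsilon$ is the contraction of the ray spanned by $\Cell$. It is birational, with exceptional divisor $\Delta_{1,\emptyset}$.
\item Let $F_T$ be the cone spanned by the push-forwards under $\Upsilon$ of the curves
\begin{equation}\label{E:bridges}
\begin{aligned}
&F_s([1,\emptyset])&&\text{if }\irr\in T\text{ and }g\ge2,\\
&F([\tau,I],[g-\tau-1,I^c])&&\text{if }[\tau,I],[\tau+1,I]\in T\setminus\{[1,\emptyset]\}.
\end{aligned}
\end{equation}
Then $f_T$ is the contraction of the $K$-negative face $F_T$ onto a normal projective variety. Thus it contracts exactly the curves with class in $F_T$, and every $\bbQ$-divisor vanishing on $F_T$ is the pull-back of a $\bbQ$-Cartier divisor. It is birational if $(g,n)\ne(1,2)$, and it is the identity if $T=\emptyset$.
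\end{enumerate}
\end{fact}

\section{Adjoint divisors in genus zero}

Throughout this section $X=\MM_{0,N}$ with $N\ge5$. We show that the ampleness of an adjoint divisor on $X$ can be read off on the boundary. Recall that $\MM_{0,5}$ is the del Pezzo surface of degree five: it has Picard number five, and its ten boundary curves span its Mori cone.

\begin{proposition}\label{P:zero}
Let $G$ be an effective $\bbQ$-divisor supported on the boundary of $X$. If $K_X+G$ is ample on every boundary divisor, then it is ample.
\end{proposition}

The reason is that an extremal rational curve through the interior cannot move.

\begin{lemma}\label{L:rigid}
If a rational curve $C\subset X$ meets the interior and spans an extremal ray $R$ of $\NEb(X)$, then $K_X\cdot C\ge N-6$.
\end{lemma}

\begin{proof}
Suppose not, and let $\nu\colon\bbP^1\to X$ be the normalisation of $C$. By \cite[Thm.~II.1.2]{Kol},
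\[
\dim_{[\nu]}\Hom(\bbP^1,X)\ \ge\ -K_X\cdot C+N-3\ \ge\ 4 .
\]
The deformations of $\nu$ with image $C$ are its reparametrisations, which form a family of dimension three. Hence some one-parameter deformation of $\nu$ sweeps out a surface. Completing the parameter curve and resolving indeterminacies, we obtain a smooth projective curve $B$, a surface $Z$ obtained from $B\times\bbP^1$ by blowing up points, and a morphism $\varphi\colon Z\to X$ whose image is a surface containing $C$.

Every fibre of $Z\to B$ pushes forward to the class of $C$. Since $R$ is extremal, every component of a fibre pushes forward into $R$. The space $N_1(Z)_{\bbR}$ is spanned by these components and one section, so
\begin{equation}\label{E:two}
\dim\varphi_*N_1(Z)_{\bbR}\le2 .
\end{equation}

If the first three marked points are placed at $0,1,\infty$, the positions $z_4,\dots,z_N$ of the others are coordinates on the interior of $X$. The surface $\varphi(Z)$ meets the interior, so two of them, say $z_i$ and $z_j$, are algebraically independent on it. Keeping only the points $1,2,3,i,j$ therefore gives a surjection $Z\to X\to\MM_{0,5}$. It follows that $\varphi_*N_1(Z)_{\bbR}$ surjects onto $N_1(\MM_{0,5})_{\bbR}\cong\bbR^5$, contradicting \eqref{E:two}.
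\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:zero}]
For $N=5$ the boundary curves span the Mori cone, so let $N\ge6$. By (F6), $K_X$ has degree $1+1+1+2-6=-1$ on the F-curves whose four sets have sizes $1,1,1,N-3$. These lie in the boundary, and hence $G\ne0$.

Suppose that $K_X+G$ is not ample. Fix an ample divisor $H$, and let $t\ge0$ be the least real number for which $D=K_X+G+tH$ is nef. Then $D$ is not ample, so by Kleiman's criterion it vanishes on an extremal ray $R$. Choose an integer $m>0$ so large that
\[
M:=mD+G+tH=(m+1)D-K_X
\]
is ample on every boundary divisor. As $G$ is non-negative on curves not contained in the boundary, $M$ is nef.

We can write $M\equiv A+V$, with $A$ an ample $\bbR$-divisor and $V$ an effective $\bbQ$-divisor. Indeed, if $t>0$ we take $V=G$. If $t=0$, then $M$ is a nef $\bbQ$-divisor with $M^{N-3}\ge M^{N-4}\cdot G>0$, and Kodaira's lemma \cite[Prop.~2.61]{KM} applies. For $0<\eta<1$ we now have
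\[
K_X\cdot R=-M\cdot R\le0,\qquad
(K_X+\eta V)\cdot R=-(1-\eta)M\cdot R-\eta A\cdot R<0 .
\]
For small rational $\eta$ the pair $(X,\eta V)$ is klt. By the cone theorem \cite[Thm.~3.7]{KM}, the $(K_X+\eta V)$-negative extremal ray $R$ is then spanned by a rational curve $C$. This curve meets the interior, because $D\cdot C=0$ and $D$ is ample on each boundary divisor.

Lemma~\ref{L:rigid} gives $0\ge K_X\cdot C\ge N-6$, so $N=6$ and $K_X\cdot C=0$. But for $N=6$, summing the second relation of \eqref{E:psi} over all pairs shows that $-K_X$ is a combination of all the boundary divisors, with coefficients $2/5$ and $1/5$. The interior is affine, so $C$ meets the boundary. Thus $K_X\cdot C<0$, a contradiction.
\end{proof}

\section{The modular contractions as ample models}

We now return to $\MM_{g,n}$, and consider the divisors that have an expression \eqref{E:D} in which
\begin{equation}\label{E:star}
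b_x\ge1\ \text{ for all }x,\qquad b_x\le2\ \text{ for all }x\ne[1,\emptyset].
\end{equation}
By \eqref{E:adj}, every adjoint divisor is of this kind. Theorem~\ref{T:main} will be deduced from the following criterion.

\begin{theorem}\label{T:crit}
Let $\pi\colon\MM_{g,n}\to Y$ be a surjective morphism to a projective variety which contracts no F-curve of type {\rm(F6)}. Let $A$ be a $\bbQ$-Cartier $\bbQ$-divisor on $Y$ such that $D=\pi^*A$ satisfies \eqref{E:star}. Then $A$ is ample if and only if $D$ has positive degree on every F-curve that is not contracted by $\pi$.
\end{theorem}

The proof needs one lemma for each kind of vertex.

\begin{lemma}\label{L:tree}
Suppose that $D$ satisfies \eqref{E:star} and is positive on the F-curves of type {\rm(F6)}. Then $D_v$ is ample for every tree vertex $v$ of every dual graph.
\end{lemma}

\begin{proof}
We argue by induction on $|S_v|$, using Remark~\ref{R:tree}. If $|S_v|=3$ then $\MM_v$ is a point, and if $|S_v|=4$ the assertion is the hypothesis. Let $|S_v|\ge5$. A boundary divisor of $\MM_v$ is a product $\MM_{v'}\times\MM_{v''}$, for two tree vertices of smaller valence. The restriction of $D_v$ to it is $\mathrm{pr}_{v'}^*D_{v'}+\mathrm{pr}_{v''}^*D_{v''}$, which is ample by induction. Moreover,
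\[
D_v-K_{\MM_v}=\sum_{s\in S_v}\bigl(b(s)-1\bigr)\psi_s+\sum_\Delta\bigl(2-b(\Delta)\bigr)\delta_\Delta .
\]
All the coefficients are non-negative by \eqref{E:star}, since no new edge has type $[1,\emptyset]$. Each $\psi_s$ is a sum of boundary divisors by \eqref{E:psi}, so Proposition~\ref{P:zero} applies.
\end{proof}

\begin{lemma}\label{L:other}
Suppose that $D$ is F-nef, that all the $b_x$ are non-negative, and that $v$ is not a tree vertex. Then $D_v\cdot B\ge0$ for every integral curve $B$ meeting the interior of $\MM_v$.
\end{lemma}

\begin{proof}
If $g_v\ge1$, put $S'=S_v$. If $g_v=0$, choose a cycle through $v$, let $p,q$ be its two half-edges at $v$, and put $S'=S_v\setminus\{p,q\}$. For $P\subseteq S'$ with $|P|\ge2$, the class $\delta_P$ corresponds to moving the half-edges of $P$ onto a new rational vertex, joined to $v$ by a new edge $e_P$. Let $b(P)$ be the coefficient attached to the type of $e_P$. We claim that
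\begin{equation}\label{E:sub}
b(P)\le\sum_{s\in P}b(s).
\end{equation}
By the choice of $S'$, if $e_P$ is separating then the side containing $v$ has positive genus. There are three cases.
\begin{itemize}
\item If $e_P$ lies on a cycle, then so does some $s\in P$, and $b(P)=b_{\irr}=b(s)$.
\item If $e_P$ is separating and some $s\in P$ lies on a cycle, then this cycle contains a second half-edge $s'\in P$. Both sides of $e_P$ have positive genus, so (F4) gives $b(P)\le2b_{\irr}=b(s)+b(s')$.
\item Otherwise each $s\in P$ cuts off a pair $(i_s,I_s)$, and $e_P$ cuts off $(\sum i_s,\bigcup I_s)$, with $\sum i_s\le g-1$. Then \eqref{E:sub} follows by applying (F5) repeatedly.
\end{itemize}

Substituting $\psi_s=\omega_s+\sum_{s\in P\subseteq S'}\delta_P$ in \eqref{E:Dv} (for $g_v=0$ this defines $\omega_s$), we get
\[
D_v=D'+\sum_{P\subseteq S'}\Bigl(\sum_{s\in P}b(s)-b(P)\Bigr)\delta_P,
\qquad
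D':=c\lambda+\sum_{s\in S_v}b(s)\omega_s-\sideset{}{'}\sum_{\Delta}b(\Delta)\delta_\Delta ,
\]
where $\sum'$ runs over the remaining boundary divisors. Boundary classes are non-negative on $B$, so by \eqref{E:sub} it suffices to check that $D'\cdot B\ge0$. We use Fact~\ref{F:classes}.

If $g_v=0$, the remaining divisors are those separating $p$ from $q$, and they have $b(\Delta)=b_{\irr}=b(p)=b(q)$. By \eqref{E:psi}, $\omega_s=0$ for $s\in S'$ and $\omega_p+\omega_q=\sum'\delta_\Delta$. Hence $D'=0$.

If $g_v=1$, only $\Delta_{\irr}$ remains, and $D'=\bigl(c-12b_{\irr}+\sum_sb(s)\bigr)\lambda$. We have $\sum_sb(s)\ge b_{1,\emptyset}$: this is an equality if $|S_v|=1$, and otherwise it is \eqref{E:sub} for $P=S_v$. So $D'$ is nef by (F1).

If $g_v\ge2$, adding (F1) to (F4) for $[1,\emptyset]$ gives $c\ge10b_{\irr}$. Each remaining divisor other than $\Delta_{\irr}$ splits $v$ into two vertices of positive genus. Its new edge has type $\irr$ or $[i,I]$ with $1\le i\le g-1$, so $b(\Delta)\le2b_{\irr}$ by (F4). Therefore
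\[
D'\cdot B\ \ge\ b_{\irr}\,(10\lambda-\delta_{\irr}-2\delta_+)\cdot B\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
The condition is clearly necessary. Assume that it holds, fix an ample divisor $H$ on $Y$, and put $E=D-\epsilon\pi^*H$. There are finitely many F-curves and finitely many dual graphs. Hence, for a sufficiently small rational $\epsilon>0$:
\begin{itemize}
\item $E$ is F-nef, since it is zero on the contracted F-curves and positive on the others;
\item $E$ has an expression \eqref{E:D} with all $b_x\ge0$;
\item $E_v$ is ample for every tree vertex $v$, by Lemma~\ref{L:tree} applied to $D$.
\end{itemize}
Let $C\subset\MM_{g,n}$ be an integral curve, and let $\Gamma$ be the dual graph of its general point. Then $C=\xi(C')$ for an integral curve $C'\subset\prod_v\MM_v$ meeting the product of the interiors. By Fact~\ref{F:glue}, $E\cdot C$ is a positive multiple of $\sum_vE_v\cdot(\mathrm{pr}_v)_*C'$. Every term is non-negative, by ampleness at the tree vertices and by Lemma~\ref{L:other} at the others. Thus $E=\pi^*(A-\epsilon H)$ is nef. Since $\pi$ is surjective, $A-\epsilon H$ is nef, and so $A$ is ample.
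\end{proof}

It remains to check the hypotheses of the criterion for the modular contractions.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) is Theorem~\ref{T:crit} for $\pi=\mathrm{id}$. This also settles the case $g=0$, so let $g\ge1$.

The divisor $D=\Upsilon^*\Upsilon_*L$ differs from $L$ by a multiple of $\delta_{1,\emptyset}$, and it has degree zero on $\Cell$. By (F1),
\begin{equation}\label{E:e}
L=D+e\,\delta_{1,\emptyset},\qquad e=9-a+\alpha_{1,\emptyset}-12\alpha_{\irr}.
\end{equation}
In part (2), each of (a) and (b) forces $L\cdot\Cell=0$, that is, $D=L$; there we set $T=\emptyset$. In part (3), the coefficient $b_{1,\emptyset}$ of $D$ is $11-a-12\alpha_{\irr}\ge1$, and its other coefficients are those of $L$. So $D$ satisfies \eqref{E:star} in both parts.

An F-curve $F$ is contracted by $\Upsilon_T$ exactly when $\Upsilon_*[F]\in F_T$. For $T=\emptyset$ this means $F=\Cell$, because $\lambda$ is positive on $\Cell$ and zero on the other F-curves. Hence, in both parts, (b) says that $D$ is zero on the F-curves contracted by $\Upsilon_T$ and positive on the rest, while (a) says that $D=\Upsilon_T^*A$ with $A$ ample. In particular (a) implies (b).

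Conversely, assume (b). Then $D$ vanishes on the curves \eqref{E:bridges}, so $D=\Upsilon_T^*A$ for some $\bbQ$-Cartier $A$, by Fact~\ref{F:contr}(ii). Theorem~\ref{T:crit} shows that $A$ is ample, once we know that $\Upsilon_T$ contracts no F-curve of type (F6). To see this, let $\Theta$ be the divisor \eqref{E:D} with
\[
c=10,\qquad b_{1,\emptyset}=2,\qquad b_x=1\ \text{ for }x\ne[1,\emptyset].
\]
Its degree is $10-12+2=0$ on $\Cell$, and it is $2-2=0$ and $1+1-2=0$ on the two kinds of curves \eqref{E:bridges}. Hence $\Theta$ is also a pull-back under $\Upsilon_T$. By Remark~\ref{R:tree}, the number (F6) for $\Theta$ is at least $4-3>0$, so no curve of that type is contracted. This proves (a).

Finally, suppose that (a) holds and that $e\ge0$. This is automatic in part (2), and it is the additional hypothesis in part (3). By \eqref{E:e}, $L=\Upsilon_T^*A+e\,\delta_{1,\emptyset}$, where $\Upsilon_T$ is birational, $A$ is ample, and $e\,\delta_{1,\emptyset}$ is effective and $\Upsilon$-exceptional. By definition, $\Upsilon_T$ is then the ample model of $L$. For sufficiently divisible $m$ we get
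\[
H^0(\MM_{g,n},mL)=H^0(\MM_{g,n}^{\ps},m\Upsilon_*L)=H^0(\MM_{g,n}^T,mA),
\]
and the formulae for $\Proj$ follow.
\end{proof}

\begin{remark}
With $\epsilon=0$, the proof of Theorem~\ref{T:crit} shows that an F-nef divisor is nef as soon as it satisfies \eqref{E:star} and is positive on the curves of type (F6). By Fact~\ref{F:F}, this applies to $11\lambda-\delta+\psi$ and to $\Theta$. Up to positive factors, these are $K+\psi+\frac9{11}(\delta-\psi)$ and the pull-back of $K+\psi+\frac7{10}(\delta-\psi)$ from $\MM_{g,n}^{\ps}$. Their nefness, which \cite{CTV2} imports from \cite{AFS}, is thus a by-product of the argument.
\end{remark}

\end{document}
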